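\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,dsfont}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tu}{\tilde u}
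\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\step}[1]{\medskip\noindent\textsl{#1}}

\title[Polarons in a crystal with moving nuclei]{Polarons and charged defects in a mean-field quantum crystal with moving nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an infinite insulating crystal in reduced Hartree--Fock theory, in which the Fermi sea and all the nuclei respond to added charges. The interaction is the true Coulomb potential and nothing is linearized. We prove that the crystal is stable under all deformations of small strain when Born's conditions hold at zero macroscopic electric field, and that its energy is unbounded below when they are strictly violated. In the stable case every charged defect, however large, has a relaxed state. If no net force acts on the defect, its far field is given by a static dielectric function with electronic, ionic and piezoelectric contributions. We then couple the crystal to $N$ quantum particles. One polaron always binds, an HVZ theorem holds for $N\ge2$, and light particles obey Pekar's theory with the full static dielectric function. In particular, any given number of light polarons bind when the polar optical modes are soft enough.
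\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An electron placed in an ionic crystal pushes the surrounding ions off their sites, and it can be trapped in the potential well that this creates. The electron together with the distortion is a \emph{polaron}. Several electrons may share one well. If the gain outweighs their Coulomb repulsion, they form a \emph{multi-polaron}.

In Pekar's theory \cite{Pekar,PT} the crystal is a continuous medium of dielectric constant $\ep$, and the energy of one polaron is
\begin{equation}\label{eq:pekar-intro}
\frac12\int_{\R^3}|\nabla\psi|^2+\frac{\ep^{-1}-1}{2}D(|\psi|^2,|\psi|^2),\qquad D(f,g):=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy .
\end{equation}
This functional has a minimizer for every $\ep>1$ \cite{Lieb}. For $N\ge2$ electrons the size of $\ep$ is decisive: they bind if it is large enough \cite{Lewin}, and they do not if it is close to one \cite{FLST}. In polar materials, large values of $\ep$ come mostly from the displacement of the nuclei.

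Lewin and Rougerie \cite{LR1,LR2} replaced the continuous medium by a microscopic crystal. Their energy is
\begin{equation}\label{eq:LR}
\frac1{2m}\int_{\R^3}|\nabla\psi|^2+\int_{\R^3}V_\per|\psi|^2+F_{\rm crys}\big[|\psi|^2\big],
\end{equation}
where $V_\per$ is the potential of the perfect crystal and $F_{\rm crys}$ is the response energy of its Fermi sea, in the reduced Hartree--Fock theory of Canc\`es, Deleurence and Lewin \cite{CDL}. They recovered \eqref{eq:pekar-intro} as $m\to0$ in \cite{LR1}. In \cite{LR2} they proved that one polaron always binds, and that $N$ polarons bind when
\begin{equation}\label{eq:binding}
E(N)<E(k)+E(N-k)\qquad\text{for all }k=1,\dots,N-1,
\end{equation}
where $E(k)$ is the lowest energy of $k$ particles. In both papers \emph{the nuclei are clamped}. The mechanism described in our first paragraph is therefore absent, and only the electronic dielectric tensor of \cite{CL} appears. The authors stress this restriction, and explain that the available methods could not lift it. They also ask when \eqref{eq:binding} holds, and how the response of the crystal behaves at infinity.

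\medskip

In this paper all the nuclei of the infinite crystal are allowed to move, as long as the strain stays below a fixed small threshold. We determine when the resulting energy is bounded below, up to a borderline case. We construct relaxed states for arbitrary charged defects and find their far field. We then prove the results of \cite{LR1,LR2} on binding and on the macroscopic energy with the lattice relaxation included, and we verify \eqref{eq:binding} for light particles in soft crystals.

Two facts prevent us from treating the displaced nuclei as one more defect in the clamped theory. First, the Coulomb norm of this defect is comparable to the $\ell^2$ norm of the displacements $u_a$, whereas the elastic energy only controls the differences $u_a-u_b$. The relevant deformations have infinite Coulomb norm in general. Second, a strain which polarizes a large region creates a potential difference larger than the gap, however small the strain is. The energy is thus not close to its harmonic approximation on any set of small strains.

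We write the energy as a maximum over the electrostatic potential, in coordinates which follow the nuclei. A lower bound then only requires a trial potential. We choose one without macroscopic field, for which the gap stays open. This leads to a stability condition at zero field, rather than to the positivity of the phonon spectrum. The condition cannot be weakened to the latter, because the crystal can cancel a macroscopic field at negligible cost by moving a few electrons across the gap.

\medskip

Let us compare with earlier work. The harmonic theory of polar crystals is due to Born and Huang \cite{BH}; see \cite{PCM,Martin} for its microscopic form and \cite{MH} for the piezoelectric polaron. Canc\`es, Levitt and Thomas \cite{CLT} recently obtained the Born effective charges and the decay of the force constants in reduced Hartree--Fock theory, at the level of linear response. E and Lu \cite{EL} constructed the electronic structure of smoothly deformed Kohn--Sham crystals, and we borrow from them the use of Lagrangian coordinates. The relaxation of point defects has been studied for interatomic potentials, tight-binding models and other models with localized interactions \cite{EOS,CNO,OT}. We know of no previous nonlinear theory of relaxed charged defects for an infinite Fermi sea with Coulomb forces. The dual variational principle is classical (see e.g.\ \cite{Nier}). Our commutator estimates follow \cite{CDL}, and the many-body argument of Section~\ref{sec:HVZ} is that of \cite{Lewin,LR2}.

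\section{Statement of the main results}

\subsection{The deformable mean-field crystal}

Let $\cL\subset\R^3$ be a lattice, with unit cell $\Gamma$ and dual lattice $\cL^*$. The nuclei are labelled by $a=(R,s)\in\cL\times\{1,\dots,n\}$. Nucleus $a$ has equilibrium position $R_a=R+R_{(0,s)}$ and charge density $\mu_a=\mu_{(0,s)}(\cdot-R)$, where $0\le\mu_{(0,s)}\in C_c^\infty(\R^3)$. The supports of the $\mu_a$ are pairwise disjoint, and the charge $Z$ per cell is an integer. We use atomic units and ignore spin.

A displacement is a family $u=(u_a)$ of vectors. It produces the density $\mu_u=\sum_a\mu_a(\cdot-u_a)$. We write $a\sim b$ if $|R_a-R_b|\le d$, where $d$ is fixed so large that this graph is connected. The \emph{strain} and the \emph{energy norm} of $u$ are
\[
[u]:=\sup_{a\sim b}|u_a-u_b|,\qquad \|u\|^2:=\sum_{a\sim b}|u_a-u_b|^2 .
\]
Let $\cU$ be the completion of the finitely supported displacements for $\|\cdot\|$, and let $\cU_\delta:=\{u\in\cU:[u]\le\delta\}$. The $u_a$ themselves need not be small. We allow a short-range interaction $W(u)$ between the ionic cores, which may be zero. It is the sum of the lattice translates of a smooth function of finitely many differences $u_a-u_b$, and $W(0)=0$. In a potential $V$, the force on nucleus $a$ is $-f_a(u,V)$, where
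\[
f_a(u,V):=\partial_{u_a}W(u)+\int_{\R^3}V(x)\,\nabla\mu_a(x-u_a)\,dx .
\]

The ground state of the perfect crystal \cite{CLL,CDL} solves
\[
\gamma_\per=\one(H_\per<0),\qquad H_\per=-\tfrac12\Delta+V_\per-\eF,\qquad -\Delta V_\per=4\pi(\rho_\per-\mu_0).
\]
Here $\rho_\per$ is the density of $\gamma_\per$, and $V_\per$ is smooth and periodic with mean zero.

\begin{assumption}[\textbf{The crystal is an insulator at equilibrium}]\label{as:ins}
The point $0$ lies in a gap between the $Z$th and the $(Z+1)$st bands of $H_\per$, and $f_a(0,V_\per)=0$ for all $a$.
\end{assumption}

This assumption is in force throughout. Energies are defined by a thermodynamic limit. On the torus $\T_L=\R^3/L\cL$, let $D_L$ be the Coulomb form with the zero Fourier mode removed, and let
\[
I_L[\mu]:=\min_{0\le\gamma\le1}\Big\{\Tr\big(-\tfrac12\Delta-\eF\big)\gamma+\tfrac12D_L(\rho_\gamma-\mu,\rho_\gamma-\mu)\Big\}.
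\]
For a finitely supported $u$ and an added electronic density $\nu\in C_c^\infty(\R^3)$, we set
\begin{equation}\label{eq:G}
\cG(u,\nu):=W(u)-\int_{\R^3}V_\per\,\nu+\lim_{L\to\infty}\big(I_L[\mu_u-\nu]-I_L[\mu_0]\big).
\end{equation}
We prove in Proposition~\ref{pro:limit} that, for $\delta$ small, the limit exists and $\cG$ extends continuously to $\cU_\delta\times\cX$, where $\cX:=L^{6/5}(\R^3)\cap L^2(\R^3)$. The response energy of the deformable crystal is
\begin{equation}\label{eq:F}
\boxed{F_\delta[\nu]:=\inf_{u\in\cU_\delta}\cG(u,\nu)-\tfrac12D(\nu,\nu).}
\end{equation}
The functional $F_{\rm crys}$ was obtained in \cite{CDL} from the same limit with $u=0$, up to the convention for the zero mode. We shall not use this identification.

\subsection{Stability and the static dielectric function}

Consider a wave $u_a=(\xi+\zeta_s)e^{ik\cdot R_a}$ with acoustic amplitude $\xi$ and optical amplitude $\zeta$, where $\sum_s\zeta_s=0$. Its harmonic energy per unit volume is defined in Section~\ref{sec:waves}. When the potential is fully self-consistent, this energy is given by the \emph{dynamical matrix} $\mathsf A(k)$, $k\notin\cL^*$.

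One may instead prescribe the amplitude $e$ of the macroscopic potential, and let only its microscopic part adjust. After replacing $(\xi,e)$ by $(\xi/|k|,e/|k|)$, the harmonic energy then converges, as $k\to0$ in the direction $\omega\in\mathbb S^2$, to
\begin{equation}\label{eq:BH}
\begin{gathered}
\mathsf B_\omega(\xi,\zeta)+2\Rea\,\bar e\,\big(i\,\omega\cdot\mathsf Z\zeta+\Pi(\omega)\cdot\xi\big)-\frac{\omega\cdot\ep_\infty\omega}{4\pi}\,|e|^2,\\
\mathsf B_\omega(\xi,\zeta)=\bar\xi\cdot\mathsf C(\omega)\xi+2\Rea\big(i\,\bar\zeta\cdot\Sigma(\omega)\xi\big)+\bar\zeta\cdot\mathsf K\zeta .
\end{gathered}
\end{equation}
All the coefficients are real, $\Sigma$ is linear in $\omega$, and $\mathsf C$ and $\Pi$ are quadratic in $\omega$. They are the elastic constants $\mathsf C$, the internal strain coupling $\Sigma$, the optical force constants $\mathsf K$, the Born charges $\mathsf Z$ and the piezoelectric constants $\Pi$. The matrix $\ep_\infty$ is the electronic dielectric tensor of \cite{CL}, and $\ep_\infty>1$ (see \cite{CL,LR1}).

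\begin{assumption}[\textbf{Stability at zero field}]\label{as:stab}
We have $\mathsf A(k)>0$ for all $k\notin\cL^*$, and $\mathsf B_\omega$ is positive definite for all $\omega\in\mathbb S^2$.
\end{assumption}

The long-wave phonons only probe $\mathsf B_\omega$ plus a non-negative term of rank one, obtained by maximizing over $e$. This is why the second condition has to be stated separately. Under Assumption~\ref{as:stab}, the minimum of \eqref{eq:BH} over $(\xi,\zeta)$ is $-\ep(\omega)|e|^2/4\pi$, with
\begin{equation}\label{eq:eps}
\boxed{\ep(\omega)=\omega\cdot\big(\ep_\infty+4\pi\,\mathsf Z\mathsf K^{-1}\mathsf Z^T\big)\omega+4\pi\,\Pi_{\rm r}(\omega)\cdot\mathsf C_{\rm r}(\omega)^{-1}\Pi_{\rm r}(\omega).}
\end{equation}
Here $\mathsf C_{\rm r}=\mathsf C-\Sigma^T\mathsf K^{-1}\Sigma$ and $\Pi_{\rm r}=\Pi+\Sigma^T\mathsf K^{-1}\mathsf Z^T\omega$. The three terms are the electronic, ionic and piezoelectric contributions. Because of the last one, $\ep(\omega)$ need not be a quadratic form in $\omega$. We denote by $G_\ep$ the homogeneous function of degree $-1$ such that convolution with $G_\ep$ is the Fourier multiplier $4\pi/(|k|^2\ep(k/|k|))$.

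\begin{theorem}[\textbf{Relaxed defects}]\label{thm:defect}
Under Assumption~\ref{as:stab} there are $\delta_*,C>0$ such that the following holds for all $0<\delta\le\delta_*$ and all $\nu\in\cX$.
\begin{enumerate}
\item We have $-C\|\nu\|_{6/5}^2\le F_\delta[\nu]\le0$. The infimum in \eqref{eq:F} is attained, and every minimizer satisfies $\|u\|\le C\|\nu\|_{6/5}$.
\item For every minimizer $u$ there are a potential $V\in V_\per+L^6(\R^3)$ and a density matrix $\gamma$ such that
\begin{equation}\label{eq:scf}
\one\big(-\tfrac12\Delta+V<\eF\big)\le\gamma\le\one\big(-\tfrac12\Delta+V\le\eF\big),\qquad-\Delta V=4\pi(\rho_\gamma-\mu_u+\nu).
\end{equation}
The force $f_a(u,V)$ vanishes, except possibly at the finitely many nuclei which have a neighbour $b$ with $|u_a-u_b|=\delta$. There is no such nucleus if $C\|\nu\|_{6/5}<\delta$.
\item Assume also that $\nu\in L^1$ and that no net force acts on the defect, $\int\nu\nabla V=0$. Then there is $q\in\R$ such that
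\begin{equation}\label{eq:far}
\lim_{\lambda\to\infty}\int_{\R^3}\lambda\,(V-V_\per)(\lambda x)\,\sigma(x)\,dx=q\int_{\R^3}G_\ep\,\sigma
\end{equation}
whenever $\widehat\sigma\in C_c^\infty(\R^3\setminus\{0\})$. If $\eF$ is not an eigenvalue of $-\frac12\Delta+V$, then $q-\int\nu$ is an integer.
\end{enumerate}
\end{theorem}

No smallness is required of $\nu$, which may create bound states and pull electrons across the gap. Our next result shows that the stability condition is sharp, apart from the case of a zero eigenvalue.

\begin{theorem}[\textbf{Instability}]\label{thm:unstable}
If some $\mathsf A(k)$ or some $\mathsf B_\omega$ has a negative eigenvalue, then $F_\delta[\nu]=-\infty$ for all $\nu\in\cX$ and all sufficiently small $\delta>0$.
\end{theorem}

\subsection{The small polaron}

We now make Assumption~\ref{as:stab} and fix $0<\delta\le\delta_*$. The lowest energy of $N$ added fermions of mass $m>0$ is
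\[
E(N):=\inf\Big\{\Big\langle\Psi,\Big(\sum_{j=1}^N\Big(-\frac{\Delta_j}{2m}+V_\per(x_j)\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\Big)\Psi\Big\rangle+F_\delta[\rho_\Psi]\Big\}.
\]
The infimum is over normalized antisymmetric $\Psi\in H^1(\R^{3N})$, and $\rho_\Psi$ is the one-particle density. We set $E(0)=0$ and $E_\per:=\inf\operatorname{spec}(-\Delta/2m+V_\per)$.

\begin{theorem}[\textbf{Existence of polarons and HVZ theorem}]\label{thm:HVZ}
Let $m>0$. We have $E(1)<E_\per$. For $N\ge1$, the inequalities \eqref{eq:binding} hold if and only if every minimizing sequence for $E(N)$ has a subsequence which converges in $H^1$ to a minimizer, up to lattice translations. In particular, $E(1)$ always has a minimizer. Theorem~\ref{thm:defect}\,(3) applies to the density of every minimizer.
\end{theorem}

For light particles the lattice enters only through \eqref{eq:eps}. With the unitary Fourier transform, let
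\[
F^{\rm P}_\ep[\nu]:=2\pi\int_{\R^3}\frac{|\widehat\nu(k)|^2}{|k|^2}\Big(\frac1{\ep(k/|k|)}-1\Big)dk .
\]
Define $E^{\rm P}_\ep(N)$ like $E(N)$, with $m=1$, $V_\per=0$ and $F^{\rm P}_\ep$ in place of $F_\delta$.

\begin{theorem}[\textbf{Pekar's theory with lattice relaxation}]\label{thm:pekar}
As $m\to0$, we have $m^{-1}F_\delta[m^3\nu(m\,\cdot)]\to F^{\rm P}_\ep[\nu]$, uniformly for $\nu$ in bounded subsets of $W^{1,6/5}(\R^3)$. For every $N\ge1$,
\[
E(N)=NE_\per+m\,E^{\rm P}_\ep(N)+o(m).
\]
\end{theorem}

The part of the attraction which is due to the nuclei is thus proportional to $1/\ep_\infty-1/\ep$, as in Pekar's original formula. Unlike $\ep_\infty$, the function $\ep$ can be made large without changing the electronic structure.

\begin{corollary}[\textbf{Binding in soft crystals}]\label{cor:soft}
For every $N\ge2$ there is a number $\ep_c(N)$ such that, if $\min\ep>\ep_c(N)$, then \eqref{eq:binding} holds for all small $m$. For every insulator whose Born charge matrix $\mathsf Z$ has rank three, there is a quadratic short-range interaction $W$ for which Assumptions~\ref{as:ins} and~\ref{as:stab} hold and $\min\ep>\ep_c(N)$.
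\end{corollary}

The nuclei are classical and smeared, and the existence of an insulating state is assumed, as in \cite{CDL,LR2}. The bound on the strain keeps the crystal in a given phase. Removing it would require solving the crystallization problem, about which we say nothing. We also do not decide \eqref{eq:binding} for heavy particles.

Section~\ref{sec:crystal} contains the analysis of the crystal energy, based on two lemmas proved in the Appendix. The theorems are proved in Sections~\ref{sec:defect} to~\ref{sec:pekar}. Constants never depend on $L$, and $A\lesssim B$ means $A\le CB$.

\section{Properties of the crystal energy}\label{sec:crystal}

\subsection{The energy as a saddle point}

We work on $\T_L$, with $\T_\infty=\R^3$. Fix an $\cL$-covariant partition of unity $0\le\theta_a\in C_c^\infty$ such that $\theta_a=1$ near the support of $\mu_a$, and let $\tu=\sum_au_a\theta_a$. For $j\ge1$ we have
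\[
\|\nabla^j\tu\|_2\lesssim\|u\|,\qquad\|\nabla^j\tu\|_\infty\lesssim[u]\le\|u\|,
\]
and on $\R^3$ also $\|\tu\|_6+\|\tu\|_\infty\lesssim\|u\|$. For $[u]$ small, $Y={\rm id}+\tu$ is a diffeomorphism which translates each nucleus rigidly. Let $J$ be its Jacobian. We parametrize the potential by
\[
V=(V_\per+\ph)\circ Y^{-1}=:V_\per+v_w,\qquad w=(u,\ph),
\]
and we use the norms
\[
\|w\|:=\|u\|+\|\nabla\ph\|_2+\|\ph\|_6,\qquad |w|:=[u]+\|\ph\|_\infty .
\]
The unitary map $f\mapsto J^{1/2}f\circ Y$ transforms $-\frac12\Delta+V-\eF$ into
\begin{equation}\label{eq:H}
H(w)=H_\per+\ph+\partial_ib^{ij}\partial_j+b^i\partial_i+b^0 .
\end{equation}
The coefficients $b$ are analytic functions of $\nabla\tu,\nabla^2\tu,\nabla^3\tu$ which vanish at zero. They do not involve $\tu$ itself.

For $L<\infty$, the convex problem $I_L[\mu]$ has a minimizer, which is a ground state of its own mean-field operator. Therefore
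\begin{equation}\label{eq:dual}
I_L[\mu]=\max_{\int V=0}\Big\{-\Tr\big(-\tfrac12\Delta+V-\eF\big)_--\int V\mu-\frac1{8\pi}\int|\nabla V|^2\Big\}.
\end{equation}
Take $\mu=\mu_u$, add $W(u)$ and change variables. The functional becomes the sum of $-\Tr H(w)_-$ and of the local term
\[
W(u)-\int(V_\per+\ph)\mu_0-\frac1{8\pi}\int\big|(\nabla Y)^{-T}\nabla(V_\per+\ph)\big|^2J .
\]
We subtract from each of these two functions its Taylor polynomial of degree one at $w=0$. We call the results $\cT_L(w)$ and $\cW(w)$, and we set $\cS_L:=\cT_L+\cW$.

By Assumption~\ref{as:ins}, the two linear terms that we removed add up to
\[
\int(\rho_L-\rho_\per)(\ph-\tu\cdot\nabla V_\per),
\]
where $\rho_L$ is the density of $\one(H_\per<0)$ on $\T_L$. This density is a Riemann sum for the Bloch integral defining $\rho_\per$, whose integrand is smooth and periodic. Hence $\rho_L-\rho_\per=O(L^{-\infty})$, and the linear terms do not affect the limit \eqref{eq:G}.

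\begin{lemma}[\textbf{Response of a gapped Fermi sea}]\label{lem:gap}
There is $\delta_0>0$ such that the following holds for all $L\le\infty$ and all complex $w$ with $|w|\le\delta_0$. The spectral projector $P=P(w)$ of $H(w)$ on the occupied bands is analytic in $w$, and so is the symmetric form
\[
\cH(w)[v,v']:=\Tr\big(P'[v']\,H'[v]\big)+\Tr\big(P\,H''[v,v']\big).
\]
We have
\begin{equation}\label{eq:hess}
|\cH(w)[v,v']|\lesssim\|v\|\,\|v'\|,\qquad|(\cH(w)-\cH(0))[v,v']|\lesssim|w|\,\|v\|\,\|v'\| .
\end{equation}
Here the norm of $v=(u',\psi)$ may be replaced by $\|u'\|+\|\nabla\psi\|_2$, or by $\|u'\|+\|\psi\|_2$. Also $\|[\psi,P]\|_{\gS^2}\lesssim\|\nabla\psi\|_2$. For $L=\infty$ and fixed $v,v'$, the number $\cH(w)[v,v']$ is continuous under bounded, locally uniform convergence of $(\nabla\tu,\ph)$, and it does not change when a small constant is added to $\ph$.
\end{lemma}

From now on, real displacements are assumed to have strain at most $\delta_0/4$, and $\delta\le\delta_0/16$. Let $\cD$ be the set of $w$ such that $u$ is finitely supported and $\ph\in H^1$ is compactly supported. Cutting off $u\in\cU_\delta$ at a large radius increases its strain by $o(1)$, so $\cD\cap(\cU_\delta\times\dot H^1)$ is dense in $\cU_\delta\times\dot H^1$. We say that $w_j\to0$ \emph{locally} if each difference $u_{j,a}-u_{j,b}$ tends to zero and $\ph_j\to0$ in $H^1_{\rm loc}$.

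\begin{lemma}[\textbf{Arbitrary potentials}]\label{lem:large}\mbox{}
\begin{enumerate}
\item The $\cS_L$ are Lipschitz on bounded sets, uniformly in $L$. They converge on $\cD$ to a function $\cS=\cS_\infty=\cT+\cW$, which extends by density. For $|w|<\delta_0$, the Hessian of $\cT$ is $\cH(w)$.
\item Let $\cS'':=\cH(0)+\cW''(0)$ on $\R^3$. Then $\cS(w)-\frac12\cS''[w,w]$ is $o(\|w\|^2)$ as $\|w\|\to0$, and it is $O(|w|\,\|w\|^2)$ for $|w|\le\delta_0/2$.
\item Let $L_j\to\infty$, with $L_j=\infty$ allowed. Assume that $w'_j\to w$ in norm, with $w_j'$ supported inside the $j$th supercell, and that $w_j$ is bounded and tends to zero locally. Then
\[
\cS_{L_j}(w'_j+w_j)=\cS(w)+\cS_{L_j}(w_j)+o(1).
\]
\item For bounded $w$, the operators $\gamma$ with $\one(H(w)<0)\le\gamma\le\one(H(w)\le0)$ have uniformly bounded densities, and $\Tr\gamma-ZL^3$ is bounded if $L<\infty$. In the situation of (3), such operators for $H(w'_j+w_j)$ have a subsequence whose kernels converge locally uniformly to that of such an operator for $H(w)$.
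\end{enumerate}
\end{lemma}

The function $\cT_L$ is concave in $\ph$, and $\cW+c\|\nabla\ph\|_2^2$ is concave in $\ph$ for some $c>0$. Using the tangent at $\ph=0$ and \eqref{eq:hess}, we get for $L\le\infty$
\begin{equation}\label{eq:concave}
\cS_L(u,\ph)\le\cS_L(u,0)+C\|u\|\,\|\nabla\ph\|_2-c\|\nabla\ph\|_2^2 .
\end{equation}

The coupling to $\nu$ is $\int\nu v_w$. On bounded sets of $\cU_\delta\times\dot H^1$ we have
\begin{equation}\label{eq:v}
\|v_w\|_6\lesssim\|w\|,\qquad\|v_w-v_{w'}\|_{L^2+L^6}\lesssim\|w-w'\|,\qquad\Big|\int\nu(v_w-\ph)\Big|\lesssim\|\nabla\nu\|_{6/5}\|w\| ,
\end{equation}
and the first bound holds globally. The first two follow from the mean value theorem along $Y$ and the bounds on $\tu$. For the third, write the left side as $\int(V_\per+\ph)(J\,\nu\circ Y-\nu)$. By H\"older's inequality and $\|\nu\|_2\lesssim\|\nabla\nu\|_{6/5}$, both the $L^1$ and the $L^{6/5}$ norms of $J\,\nu\circ Y-\nu$ are at most $C\|\nabla\nu\|_{6/5}\|u\|$.

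\subsection{Thermodynamic limit and decoupling at infinity}

\begin{proposition}[\textbf{Thermodynamic limit}]\label{pro:limit}
The limit \eqref{eq:G} exists and equals
\begin{equation}\label{eq:saddle}
\cG(u,\nu)=\max_{\ph\in\dot H^1}\Big\{\cS(u,\ph)+\int\nu\,v_{(u,\ph)}\Big\}.
\end{equation}
This formula defines a function which is Lipschitz on bounded subsets of $\cU_\delta\times\cX$. The maximizer is unique, and $\|\nabla\ph\|_2\lesssim\|u\|+\|\nu\|_{6/5}$. The derivative of $\cG$ in $\nu$ is $v_w$, and $V=V_\per+v_w$ solves \eqref{eq:scf} for some $\gamma$. For bounded $(u,\nu)$, the maximizer is bounded in $H^2$ on every unit ball, uniformly in the ball.
\end{proposition}

\begin{proof}
The functional in \eqref{eq:saddle} is continuous and strongly concave in $\ph$, and affine in $\nu$. Together with \eqref{eq:concave}, \eqref{eq:v} and Lemma~\ref{lem:large}\,(1), this gives the statements on the maximizer, the Lipschitz bound and the derivative.

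Let $u$ and $\nu$ have compact support. A compactly supported $\ph$ gives a trial potential in \eqref{eq:dual}, after subtracting a constant of order $L^{-3}$. This proves the lower bound in \eqref{eq:G}.

For the upper bound, let $\ph_L$ correspond to the maximizer $V_L$ of \eqref{eq:dual} for $\mu=\mu_u-\nu$. It is bounded by \eqref{eq:concave} and Sobolev's inequality. It solves
\[
-\Delta V_L=4\pi(\rho_{\gamma_L}-\mu_u+\nu-c_L),
\]
where $\rho_{\gamma_L}$ is bounded and $c_L\to0$ by Lemma~\ref{lem:large}\,(4). Hence $\ph_L$ is bounded in $H^2_{\rm loc}$, and a subsequence converges in $H^1_{\rm loc}$ to some $\ph\in\dot H^1$. Choose cut-offs $\chi_L$ whose radius grows so slowly that $\chi_L\ph_L\to\ph$ in $\dot H^1$. By Lemma~\ref{lem:large}\,(3),
\[
\cS_L(u,\ph_L)=\cS(u,\ph)+\cS_L\big(0,(1-\chi_L)\ph_L\big)+o(1)\le\cS(u,\ph)+o(1).
\]
This proves \eqref{eq:saddle}, and shows that $\ph$ is the maximizer. Lemma~\ref{lem:large}\,(4) gives \eqref{eq:scf} in the limit.

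For general $(u,\nu)$ we approximate by compactly supported data. The maximizers converge in norm by strong concavity, and \eqref{eq:scf} passes to the limit again. The $H^2$ bound follows from \eqref{eq:scf}.
\end{proof}

The next result is a lemma of Brezis--Lieb type \cite{BL} for the saddle problem.

\begin{proposition}[\textbf{Decoupling at infinity}]\label{pro:dec}
If $u'_j\wto0$ in $\cU$ and $\nu'_j\wto0$ in $\cX$, and all strains are at most $2\delta$, then
\[
\cG(u+u'_j,\nu+\nu'_j)=\cG(u,\nu)+\cG(u'_j,\nu'_j)+o(1).
\]
\end{proposition}

\begin{proof}
Let $w_j=(u'_j,\ph'_j)$, where $\ph'_j$ is bounded and tends to zero in $H^1_{\rm loc}$. We claim that
\[
v_{w+w_j}-v_w-v_{w_j}\to0\quad\text{in }L^2+L^6 .
\]
By \eqref{eq:v} we may assume that $w\in\cD$. The expression then vanishes outside a fixed ball, and inside that ball each term converges. Since $v_{w_j}\wto0$ in $L^6$, Lemma~\ref{lem:large}\,(3) shows that the functional in \eqref{eq:saddle} splits. Its value at $(w+w_j,\nu+\nu'_j)$ is the sum of its values at $(w,\nu)$ and at $(w_j,\nu'_j)$, up to $o(1)$.

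Maximizers are compact in $H^1_{\rm loc}$ by Proposition~\ref{pro:limit}. Splitting the maximizers of the left side along a subsequence gives the inequality $\le$.

For the converse, let $\ph'_j$ be the maximizer for $(u'_j,\nu'_j)$, and let $\ph^*$ be a limit point. Splitting off $(0,\ph^*)$ gives $\cG(u'_j,\nu'_j)\le\cS(0,\ph^*)+\cG(u'_j,\nu'_j)+o(1)$. Hence $\ph^*=0$ by \eqref{eq:concave}. The sum of the two maximizers is then a trial potential which gives the inequality $\ge$.
\end{proof}

\subsection{Long waves and coercivity}\label{sec:waves}

The form $\cS''$ is periodic. It is therefore a direct integral of Hermitian forms $q_k$, normalized per unit volume, which act on the waves $u_a=u_se^{ik\cdot R_a}$, $\ph=e^{ik\cdot x}\ph_k$ with $\ph_k\in H^1$ periodic.

These forms are smooth in $k$. This is clear for the local terms. The remaining term is \eqref{eq:contour} below. It is an integral over the Brillouin zone of traces which contain fibres of the resolvent and of $\gamma_\per$. All these fibres are smooth in the quasi-momentum, and those of $\gamma_\per$ have rank $Z$ and a range made of smooth functions.

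By concavity, $-q_k(0,\ph)$ is at least the mean value of $|\nabla\ph|^2/4\pi$. For $k\notin\cL^*$ we may thus maximize over $\ph$, and this defines $\mathsf A(k)$.

For $k$ small, write $u_s=\xi+\zeta_s$ and $\ph_k=e+\ph_\perp$, where $\ph_\perp$ has mean zero, and maximize over $\ph_\perp$ only. We obtain a Hermitian form $\tilde q_k(\xi,\zeta,e)$ which is smooth near $k=0$. By \eqref{eq:hess} it is bounded for the norm $|k||\xi|+|\zeta|+|k||e|$. Hence its $\xi\zeta$ and $e\zeta$ blocks vanish at $k=0$, and its $\xi\xi$, $e\xi$ and $ee$ blocks vanish to second order. For the $e\xi$ block this is the acoustic sum rule.

Since $\cS''$ is real, the Taylor coefficients of $\tilde q_k$ are real at even orders and imaginary at odd orders. The leading ones define the coefficients in \eqref{eq:BH}, and the rescaled form differs from \eqref{eq:BH} by $O(|k|)$. At $u=0$, the elimination of $\ph_\perp$ is the Schur complement which defines the dielectric tensor in \cite{CL}.

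\begin{lemma}[\textbf{Nonlinear coercivity}]\label{lem:coer}
Under Assumption~\ref{as:stab}, we have $\max_\ph\cS''[w,w]\ge c\|u\|^2$. Moreover there is $\delta_*>0$ such that
\[
\cG(u,\nu)\ge c\|u\|^2-C\|\nu\|_{6/5}^2\qquad\text{whenever }[u]\le2\delta_* .
\]
\end{lemma}

\begin{proof}
Let $\mathsf M_0(k)u$ maximize $q_k(u,\cdot)$ under the constraint $e=0$, and let $\mathsf M_1(k)u$ be the unconstrained maximizer. The first is smooth near $k=0$, and the second is smooth away from $\cL^*$. Both take values in $H^2$, by elliptic regularity and the $L^2$ version of \eqref{eq:hess}. Since $\mathsf B_\omega>0$, there is $k_0>0$ such that
\[
q_k(u,\mathsf M_0(k)u)\ge c\,(|k|^2|\xi|^2+|\zeta|^2)\qquad\text{for }|k|\le k_0 .
\]
Let $\vartheta$ be a smooth even cut-off supported in $\{|k|<k_0\}$, with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. On the Brillouin zone, set $\mathsf M=\vartheta\mathsf M_0+(1-\vartheta)\mathsf M_1$. The form $q_k$ is concave in the potential and $\mathsf A(k)>0$. Hence the periodic operator $\mathsf M$ satisfies
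\begin{equation}\label{eq:M}
\cS''[(u,\mathsf Mu),(u,\mathsf Mu)]\ge c\|u\|^2 .
\end{equation}

The symbol $\mathsf M(k)$ is smooth on the whole Brillouin torus. So $(\mathsf Mu)(x)=\sum_aM_a(x)\cdot u_a$, where $M_a$ decays faster than any power of $|x-R_a|$, in the local $H^2$ sense. The symbol vanishes on uniform translations at $k=0$, which means that $\sum_aM_a=0$. We may therefore replace $u_a$ by $u_a-u_b$, where $b$ is a nucleus near $x$. This gives
\[
\|\mathsf Mu\|_\infty\lesssim[u],\qquad\|\mathsf Mu\|_{H^1}\lesssim\|u\| .
\]
The first bound is the key point. It fails for the self-consistent potential $\mathsf M_1u$ in a polar crystal.

Now use $\mathsf Mu$ as a trial potential in \eqref{eq:saddle}. By \eqref{eq:M}, Lemma~\ref{lem:large}\,(2) and \eqref{eq:v},
\[
\cG(u,\nu)\ge\big(\tfrac c2-C[u]\big)\|u\|^2-C\|\nu\|_{6/5}\|u\| .\qedhere
\]
\end{proof}

\section{Relaxed defects: Proof of Theorems \ref{thm:defect} and \ref{thm:unstable}}\label{sec:defect}

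\subsection{The stable case}\mbox{}

\step{Step 1. Existence.}
We have $\cG(0,\nu)\le\frac12D(\nu,\nu)$, because $\cS(0,\ph)\le-\|\nabla\ph\|_2^2/8\pi$. With Lemma~\ref{lem:coer} this gives the bounds in (1). Let $u_j\wto u$ be a minimizing sequence. Then $u\in\cU_\delta$, and by Proposition~\ref{pro:dec} and Lemma~\ref{lem:coer}
\[
\cG(u_j,\nu)=\cG(u,\nu)+\cG(u_j-u,0)+o(1)\ge\cG(u,\nu)+o(1).
\]
Thus $u$ is a minimizer.

\step{Step 2. Balance of forces.}
Equation \eqref{eq:scf} is contained in Proposition~\ref{pro:limit}. Let $u'$ be small and finitely supported, and let $\mu'=\mu_{u+u'}-\mu_u$. Then
\[
\cG(u+u',\nu)=\cG(u,\nu-\mu')-\int V_\per\,\mu'+W(u+u')-W(u).
\]
This follows from \eqref{eq:G} for compactly supported data, and extends by continuity. Hence $\partial_{u_a}\cG=f_a(u,V)$, which proves (2).

A small common translation of a finite set of nuclei is admissible when the set contains all the saturated bonds. So we also have $\sum_af_a=0$, and consequently
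\begin{equation}\label{eq:mult}
\Big|\sum_af_a\cdot u'_a\Big|\le C_u[u']\qquad\text{for all }u' .
\end{equation}

\step{Step 3. The equations in Lagrangian form.}
We identify $\gamma$ with its image under the change of variables. Let $v=(u',\psi)$ be smooth and compactly supported, and define
\[
\cS'_\gamma[v]:=\Tr\big(\gamma H'(w)[v]\big)-\Tr\big(\gamma_\per H'(0)[v]\big)+\cW'(w)[v].
\]
The variation $w+tv$ changes $V$ at the rate $\dot V=\psi\circ Y^{-1}-X\cdot\nabla V$, where $X=\tu'\circ Y^{-1}$. In the original coordinates, $H'(w)[v]$ is the sum of $\dot V$ and of the commutator of $X\cdot\nabla+\frac12\operatorname{div}X$ with the mean-field operator. This operator commutes with $\gamma$, so the commutator does not contribute to the trace. By Poisson's equation in \eqref{eq:scf}, we obtain
\begin{equation}\label{eq:EL}
\cS'_\gamma[v]+\int\nu\dot V=\sum_af_a\cdot u'_a .
\end{equation}
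The identity extends to rapidly decaying $v$ with $\psi\in H^2$.

\step{Step 4. The far field.}
Let $\sigma_\lambda=\lambda^{-3}\sigma(\cdot/\lambda)$. Let $v_\lambda=(u_\lambda,\psi_\lambda)$ solve $\cS''[v_\lambda,(u',\psi)]=-\int\sigma_\lambda\psi$ for all $(u',\psi)$. It is obtained by inverting $\tilde q_k$ at $|k|\sim1/\lambda$, and it decays rapidly. By \eqref{eq:BH} and \eqref{eq:eps}, we have uniformly
\[
\lambda\psi_\lambda(x)=\Phi(x/\lambda)+O(\lambda^{-1}),\qquad\lambda\tu_\lambda(x)=\Xi(x/\lambda)+O(\lambda^{-1}),
\]
where $\Phi=G_\ep*\sigma$ and $\Xi$ is a Schwartz function. The strain $[u_\lambda]$ and the $L^2$ norm of $\nabla\psi_\lambda$ on each cell are $O(\lambda^{-2})$. By \eqref{eq:v}, \eqref{eq:mult} and \eqref{eq:EL},
\begin{equation}\label{eq:test}
\int\sigma_\lambda v_w=-\cS''[w,v_\lambda]+O(\lambda^{-3/2})=\big(\cS'_\gamma[v_\lambda]-\cS''[w,v_\lambda]\big)+\int\nu\dot V+O(\lambda^{-3/2}).
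\end{equation}
By dominated convergence, $\lambda\int\nu\dot V$ tends to $\Phi(0)\int\nu-\Xi(0)\cdot\int\nu\nabla V=\Phi(0)\int\nu$.

It remains to study the bracket in \eqref{eq:test}. The contribution of $\cW$ is local and at least quadratic in $(\nabla\tu,\nabla\ph)$, and it involves only gradients of $v_\lambda$. It is therefore $O(\lambda^{-2})$.

The function $\ph$ belongs to $L^6$ and is uniformly continuous, so it tends to zero at infinity. Write $\ph=\ph_1+\ph_2$, where $\ph_1$ is its truncation at height $\delta_0/4$. Then $\ph_2$ is bounded and compactly supported. Set $w_1=(u,\ph_1)$ and $Q=\gamma-P(w_1)$. By Taylor's formula, the electronic part of the bracket equals
\begin{equation}\label{eq:three}
\int_0^1(1-t)\,\partial_{v_\lambda}\cH(tw_1)[w_1,w_1]\,dt-\partial_{v_\lambda}\Big(\int\ph_2\,\rho_{P(\cdot)}\Big)(0)+\Tr\big(Q\,H'(w)[v_\lambda]\big).
\end{equation}
The direction $\lambda v_\lambda$ is bounded for $|\cdot|$. Its strain tends to zero, and its potential converges locally uniformly to the constant $\Phi(0)$. Express the two derivatives in \eqref{eq:three} by Cauchy's formula. Adding a small constant to the potential changes neither $\cH$ nor $P$. So, by Lemma~\ref{lem:gap}, the first two terms are $o(1/\lambda)$.

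Finally, $H(w)$ is a compactly supported perturbation of the gapped operator $H(w_1)$. Hence $Q=g(H(w))-g(H(w_1))$ plus an operator of finite rank, for some $g\in C_c^\infty(\R)$. Such a difference is trace class, also after multiplication by $(1-\Delta)^{1/2}$ on both sides (this is standard, cf.\ \cite{Simon}). Thus $\lambda$ times the last term in \eqref{eq:three} tends to $\Phi(0)\Tr Q$. This proves \eqref{eq:far} with $q=\int\nu+\Tr Q$. When $\eF$ is not an eigenvalue, $Q$ is a trace-class difference of two projectors, and its trace is an integer \cite{ASS}.\qed

\subsection{The unstable case}

It suffices to find $u\in\cU_\delta$ with $\cG(u,0)<0$. We may then take $u$ finitely supported, add many distant translates of it, and use Proposition~\ref{pro:dec}. If some $\mathsf A(k)$ has a negative eigenvalue, a wave packet of small amplitude does the job, by Lemma~\ref{lem:large}\,(2). So we assume that $\mathsf B_\omega(\xi,\zeta)<0$.

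\step{Step 1. Moving electrons across the gap.}
Let $\psi_R$ be the mean of $\psi$ on the cell $\Gamma+R$. We claim that, if $|w|$ and $\sup_R|p_R|$ are small enough, then
\begin{equation}\label{eq:zener}
\cT(w+(0,\psi))-\cT(w)-\cT'(w)[(0,\psi)]\le\sum_Rp_R\psi_R+C\|p\|_{\ell^1}+C\|p\|_{\ell^2}\|\nabla\psi\|_2 .
\end{equation}
By density it is enough to prove this on a large torus. There the left side is the minimum of $\Tr(H(w)Q)+\int\psi\rho_Q$ over $-P\le Q\le P^\perp$, where $P=P(w)$.

Choose normalized functions $g^\pm\in C_c^\infty$, supported in $\Gamma$, with $\gamma_\per^\perp g^+\ne0$ and $\gamma_\per g^-\ne0$. Let $g_R^\pm$ be their translates. For $|w|$ small, $\|P^\perp g_R^+\|$ and $\|Pg_R^-\|$ are bounded below. Let $h_R$ be the normalization of $P^\perp g^+_R$ if $p_R>0$, and of $Pg^-_R$ otherwise. Then
\[
Q=\sum_Rp_R\,|h_R\rangle\langle h_R|
\]
is admissible, because each family $(g_R^\pm)$ is orthonormal. Also $\Tr(H(w)Q)\lesssim\|p\|_{\ell^1}$. Commuting $\psi$ with $P$ and using Poincar\'e's inequality, we find
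\[
|\langle h_R,\psi h_R\rangle-\psi_R|\lesssim\|\nabla\psi\|_{L^2(\Gamma+R)}+\|[\psi,P]g_R^\pm\| .
\]
The squares of the right side sum to at most $C\|\nabla\psi\|_2^2$, by Lemma~\ref{lem:gap}. This proves \eqref{eq:zener}.

\step{Step 2. A long wave of fixed strain.}
Fix $0\ne\vartheta\in C_c^\infty$ supported close to $\omega$, and let
\[
u_{\lambda,a}=\Rea\int\lambda^3\vartheta(\lambda k)\big(\xi/|k|+\zeta_s\big)e^{ik\cdot R_a}\,dk,\qquad w_\lambda=(u_\lambda,\mathsf M_0u_\lambda),
\]
with $\mathsf M_0$ as in the proof of Lemma~\ref{lem:coer}. For $\lambda$ large,
\[
|w_\lambda|\lesssim1,\qquad\|w_\lambda\|^2\lesssim\lambda^3,\qquad\cS''[w_\lambda,w_\lambda]\le-c\lambda^3 .
\]
Since the microscopic potential has been optimized, $\cS''[w_\lambda,(0,\psi)]=\int r_\lambda\psi$, where $r_\lambda$ comes from the coefficient of $\bar e$ in $\tilde q_k$. By \eqref{eq:BH}, the functions $\lambda\,r_\lambda(\lambda\,\cdot)$ are bounded in the Schwartz space. Hence
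\[
\|r_\lambda\|_\infty\lesssim\lambda^{-1},\qquad\|r_\lambda\|_1\lesssim\lambda^2,\qquad\|r_\lambda\|_2\lesssim\lambda^{1/2}.
\]

Take $w=tw_\lambda$ with $t>0$ small. By \eqref{eq:hess} and the explicit form of $\cW$,
\[
\cS(w)\le-ct^2\lambda^3,\qquad\cS'(w)[(0,\psi)]=t\int r_\lambda\psi+O\big(t^2\lambda^{3/2}\|\nabla\psi\|_2\big).
\]
We apply \eqref{eq:zener} with $p_R=-t\int_{\Gamma+R}r_\lambda$. The term $\sum p_R\psi_R$ cancels $t\int r_\lambda\psi$, up to $Ct\|r_\lambda\|_2\|\nabla\psi\|_2$. For every $\psi$ we obtain
\[
\cS(w+(0,\psi))\le-ct^2\lambda^3+Ct\lambda^2+C\big(t^2\lambda^{3/2}+t\lambda^{1/2}\big)\|\nabla\psi\|_2-c\|\nabla\psi\|_2^2 .
\]
Therefore $\cG(tu_\lambda,0)\le-ct^2\lambda^3+C(t^4\lambda^3+t\lambda^2+t^2\lambda)$. We fix $t$ small, in particular so that $tu_\lambda\in\cU_\delta$. The bound is then negative for $\lambda$ large.\qed

\section{Binding of $N$-polarons: Proof of Theorem \ref{thm:HVZ}}\label{sec:HVZ}

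We write $F=F_\delta$. It is invariant under lattice translations, and it is Lipschitz on bounded subsets of $\cX$ by Proposition~\ref{pro:limit} and Theorem~\ref{thm:defect}\,(1).

\step{Step 1. Concavity.}
The function $I_L[\mu_u-\nu]-\frac12D_L(\nu,\nu)$ is a minimum of affine functions of $\nu$. Hence $F$ is concave. We claim that
\begin{equation}\label{eq:strict}
F[t\nu]>tF[\nu]\qquad\text{for }\nu\ne0\text{ and }0<t<1 .
\end{equation}
Otherwise $F$ is linear on the segment $[0,\nu]$. It is then zero on that segment, because $|F[s\nu]|\lesssim s^2$.

Take $u=0$ in \eqref{eq:F}. By Lemma~\ref{lem:large}\,(2), as $D(\nu,\nu)\to0$,
\begin{equation}\label{eq:clamped}
F[\nu]\le\tfrac12\big\langle\nu,(-\Delta/4\pi+\chi)^{-1}\nu\big\rangle-\tfrac12D(\nu,\nu)+o(D(\nu,\nu)),
\end{equation}
where $\chi\ge0$ is the form $-\cH(0)$ restricted to potentials. Applying this to $s\nu$ with $s\to0$, we see that $\chi$ vanishes on $\psi=\nu*|x|^{-1}$. By \eqref{eq:contour} this means $[\psi,\gamma_\per]=0$. The kernel of $\gamma_\per$ is continuous, and it is positive on the diagonal because the lowest Bloch function is positive. So $\psi$ is constant and $\nu=0$, which proves \eqref{eq:strict}.

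\step{Step 2. Decoupling.}
We prove that
\begin{equation}\label{eq:decF}
F[\nu+\nu'_j]=F[\nu]+F[\nu'_j]+o(1)\qquad\text{if }\nu'_j\wto0\text{ in }\cX .
\end{equation}
The term $D$ splits, so we only have to consider $\min_u\cG$.

If $u_j\in\cU_\delta$ and $u_j\wto u$, then $[u_j-u]\le\delta+o(1)$. Indeed, the differences of $u$ are small outside a finite set, and on that set $u_j\to u$. In the same way $[u+u'_j]\le\delta+o(1)$ if $u,u'_j\in\cU_\delta$ and $u'_j\wto0$. In both cases, multiplying by $1-o(1)$ restores the constraint at a cost $o(1)$.

Proposition~\ref{pro:dec}, applied to the minimizers for $\nu+\nu'_j$, now gives the inequality $\ge$. For the converse, let $u'_j$ be a minimizer for $\nu'_j$, and let $u^*$ be a weak limit point. Splitting off $u^*$ gives $\cG(u^*,0)\le0$, so $u^*=0$ by Lemma~\ref{lem:coer}. The sum of $u'_j$ and of a minimizer for $\nu$ is then a suitable trial state.

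\step{Step 3. The one-particle inequality.}
We use the trial state of \cite{LR2}. Let $u_\per>0$ be the periodic ground state of $-\Delta/2m+V_\per$, with mean square one. Let $\psi_\lambda$ be the normalization of $u_\per\,\lambda^{-3/2}g(\cdot/\lambda)$, where $g\in C_c^\infty$ is normalized. Its linear energy is $E_\per+O(\lambda^{-2})$.

The function $u_\per^2-1$ is the divergence of a bounded periodic field. So $|\psi_\lambda|^2$ differs from $\lambda^{-3}|g(\cdot/\lambda)|^2$ by $O(\lambda^{-3/2})$ in the Coulomb norm. By \eqref{eq:clamped} and \eqref{eq:BH},
\[
F[|\psi_\lambda|^2]\le\lambda^{-1}F^{\rm P}_{\omega\cdot\ep_\infty\omega}[|g|^2]+o(\lambda^{-1}).
\]
Since $\ep_\infty>1$, we conclude that $E(1)<E_\per$.

\step{Step 4. Compactness.}
Placing two compactly supported trial states far apart and using \eqref{eq:decF}, we get $E(N)\le E(k)+E(N-k)$. In case of equality, the same construction gives a minimizing sequence which is not compact up to translations.

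Assume now \eqref{eq:binding}, and let $\Psi_j$ be a minimizing sequence with densities $\rho_j$. It is bounded in $H^1$, because $F\ge-C\|\cdot\|_{6/5}^2$. If $\rho_j\to0$ in $L^{6/5}$ along a subsequence, then $E(N)\ge NE_\per>NE(1)$, which is impossible. So, by \cite{Lions}, after lattice translations and extraction we have $\rho_j\wto\rho\ne0$, with strong convergence in $L^1_{\rm loc}$.

Choose smooth partitions $\chi_j^2+\eta_j^2=1$ at radii which grow so slowly that $\chi_j^2\rho_j\to\rho$ in $L^1$. The convergence also holds in $\cX$, because $\rho_j$ is bounded in $L^3$. By \eqref{eq:decF},
\[
F[\rho_j]=F[\chi_j^2\rho_j]+F[\eta_j^2\rho_j]+o(1).
\]
For $0\le k\le N$, let $p_k=\binom Nk\|\chi_j^{\otimes k}\otimes\eta_j^{\otimes(N-k)}\Psi_j\|^2$, so that $\sum p_k=1$. After normalization, this localized vector defines a fermionic mixed state of its first $k$ particles, and another one of its last $N-k$ particles. Call their densities $\rho_k^{\rm in}$ and $\rho_k^{\rm out}$. Then $\chi_j^2\rho_j=\sum p_k\rho^{\rm in}_k$ and $\eta_j^2\rho_j=\sum p_k\rho_k^{\rm out}$.

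By concavity, a mixed state of $k$ particles has energy at least $E(k)$. We use the IMS formula, drop the repulsion between the two groups, and use concavity again. This gives
\[
E(N)\ge\sum_{k=0}^Np_k\big(E(k)+E(N-k)\big)+\Big(F[\chi_j^2\rho_j]-\sum_kp_kF[\rho_k^{\rm in}]\Big)+o(1),
\]
and the last bracket is non-negative. By \eqref{eq:binding}, $p_k\to0$ for $0<k<N$, and the bracket tends to zero.

It follows that $p_N\to p:=N^{-1}\int\rho>0$ and that $p_N\rho_N^{\rm in}\to\rho$ in $\cX$. Since $F\le0$, we obtain $F[\rho]\le pF[\rho/p]$. By \eqref{eq:strict} this forces $p=1$. So no mass is lost, and a subsequence of $\Psi_j$ converges in $L^2$. The limit is a minimizer and the kinetic energies converge, which gives convergence in $H^1$.

Finally, let $\rho$ be the density of a minimizer, and let $u$ be a relaxed displacement for $\rho$. Translating the particles shows that $y\mapsto\cG(u,\rho(\cdot-y))+\int V_\per\,\rho(\cdot-y)$ is minimal at $y=0$. Its gradient there is $\int\rho\nabla V$, which therefore vanishes.\qed

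\section{The macroscopic limit: Proof of Theorem \ref{thm:pekar} and Corollary \ref{cor:soft}}\label{sec:pekar}

\step{Step 1. The crystal energy.}
Let $\nu_m=m^3\nu(m\,\cdot)$, with $\nu$ bounded in $W^{1,6/5}$. Then $\|\nu_m\|_{6/5}\lesssim m^{1/2}$ and $\|\nabla\nu_m\|_{6/5}\lesssim m^{3/2}$. We compare $\min_u\cG(u,\nu_m)$ with
\[
\cG_2(\nu_m):=\min_{u\in\cU}\max_{\ph\in\dot H^1}\Big\{\tfrac12\cS''[w,w]+\int\nu_m\ph\Big\}.
\]
By Lemma~\ref{lem:coer} and \eqref{eq:concave}, both problems may be restricted to a region where $\|w\|\lesssim m^{1/2}$. There the constraint $[u]\le\delta$ is void. By Lemma~\ref{lem:large}\,(2) and \eqref{eq:v}, the two functionals differ there by $o(m)$.

The quadratic form $\cG_2$ is bounded by $C\,D$. The part of $\nu_m$ with momenta $|k|>Km$ has squared Coulomb norm at most $CmK^{-2}\|\nu\|_2^2$. On the remaining part, $\cG_2$ is diagonal in $k$. The form \eqref{eq:BH} is strictly convex in $(\xi,\zeta)$ and strictly concave in $e$, so we may minimize first. The symbol of $\cG_2$ is thus
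\[
\frac{2\pi}{|k|^2\,\ep(k/|k|)}\,\big(1+O(|k|)\big).
\]
Letting $m\to0$ and then $K\to\infty$ proves the first statement.

\step{Step 2. The polaron energy.}
By perturbation theory, $u_\per=1+O(m)$ in $C^1$. As in \cite{LR1}, we write
\[
\Psi(X)=m^{3N/2}\,U(mX)\,\widetilde\Psi(mX),\qquad U(X)=\prod_ju_\per(x_j/m).
\]
The energy of $\Psi$ is then
\[
NE_\per+m\int U^2\Big(\tfrac12|\nabla\widetilde\Psi|^2+\sum_{i<j}\frac{|\widetilde\Psi|^2}{|x_i-x_j|}\Big)+F_\delta\big[m^3\rho_{U\widetilde\Psi}(m\,\cdot)\big].
\]
Since $F_\delta\ge-C\|\cdot\|_{6/5}^2$, we may restrict the infimum to $\widetilde\Psi$ in a bounded subset of $H^1$, independent of $m$. We have $U=1+O(m)$ and $\nabla U=O(1)$. Hence $\rho_{U\widetilde\Psi}$ is bounded in $W^{1,6/5}$, and it differs from $\rho_{\widetilde\Psi}$ by $O(m)$ in $L^{6/5}$. Step~1 now gives the expansion of $E(N)$.

\step{Step 3. Soft crystals.}
Lewin proved in \cite[Section 5.3]{Lewin} that the inequalities \eqref{eq:binding} hold, for every $N$, for the Pekar--Tomasevich functional with attraction $-\frac12D(\rho,\rho)$. This is the case $\ep=\infty$. The energies $E^{\rm P}_\ep(k)$ are monotone in $\ep$, and they converge to $E^{\rm P}_\infty(k)$ as $\min\ep\to\infty$. So \eqref{eq:binding} holds for $E^{\rm P}_\ep$ when $\min\ep>\ep_c(N)$. By Theorem~\ref{thm:pekar} it then holds for $E$ when $m$ is small.

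It remains to choose $W$. The electrostatic forces on the nuclei of one cell add up to zero. Indeed, $\int_\Gamma\rho_\per\nabla V_\per=0$ by stationarity, and $\int_\Gamma(\rho_\per-\mu_0)\nabla V_\per=0$ by Poisson's equation. These forces can therefore be balanced by a term which is linear in the differences inside each cell.

We add a quadratic form in the same differences, chosen so that $\mathsf K=\kappa\,{\rm Id}$ for a given $\kappa>0$. We also add $t\sum_{R,s,i}|u_{(R+e_i,s)}-u_{(R,s)}|^2$, where $(e_i)$ is a basis of $\cL$. None of this changes $\mathsf Z$ or $\ep_\infty$. For $k$ small, and with constants independent of $t$,
\[
\tilde q_k(\xi,\zeta,0)\ge\kappa|\zeta|^2-C\big(|k||\zeta|^2+|k||\xi||\zeta|+|k|^2|\xi|^2\big)+ct|k|^2\big(|\xi|^2+|\zeta|^2\big).
\]
For $t$ large, this is at least $c'(|\zeta|^2+|k|^2|\xi|^2)$. It is also a lower bound for $\mathsf A(k)$. Away from $\cL^*$ we have $\mathsf A(k)\ge ct-C>0$. Thus Assumption~\ref{as:stab} holds. By \eqref{eq:eps}, $\ep(\omega)\ge4\pi|\mathsf Z^T\omega|^2/\kappa$, which is as large as we wish when $\mathsf Z$ has rank three and $\kappa$ is small.\qed

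\appendix
\section{Proof of Lemmas \ref{lem:gap} and \ref{lem:large}}

We write $\Lambda=(1-\Delta)^{1/2}$.

\step{Step 1. Smoothing.}
Assume either that $w$ is complex with $|w|$ small, or that $w$ is real with $[u]$ small and $\|\ph\|_6$ bounded. For $c$ large, $(H+c)^{-1}$ maps $L^2$ to $H^2\subset L^\infty$. If $f=(H+c)^{-2}h$, then $f$ and $(H+c)f$ are bounded. Local elliptic regularity then bounds $f$ in $W^{2,6}\subset C^{1,1/2}$ on every unit ball, by $C\|h\|_2$.

If $T$ maps $L^2$ to $L^\infty$, then $\|gT\|_{\gS^2}\le\|g\|_2\|T\|_{L^2\to L^\infty}$. Hence
\begin{equation}\label{eq:HS}
\|gT\|_{\gS^2}+\|g\nabla T\|_{\gS^2}\lesssim\|g\|_2\qquad\text{whenever }(H+c)^2T\text{ is bounded.}
\end{equation}
This applies to $P$, and to every $\gamma$ with $0\le\gamma\le\one(H\le0)$. Applying the smoothing on both sides of $\gamma$, we also see that $\gamma(x,y)$, $\nabla_x\gamma(x,y)$ and $\nabla_x\nabla_y\gamma(x,y)$ are uniformly bounded and H\"older continuous.

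\step{Step 2. Proof of Lemma \ref{lem:gap}.}
By \eqref{eq:H}, the operator $H(w)-H_\per$ has norm $O(|w|)$ from $H^2$ to $L^2$. Fix a contour around the occupied bands. For $|w|\le2\delta_0$ with $\delta_0$ small, $R=(z-H(w))^{-1}$ is bounded from $L^2$ to $H^2$ on this contour. Since $H(w)^*=H(\bar w)$, duality and interpolation show that $\Lambda R\Lambda$ is bounded. The projector $P=(2\pi i)^{-1}\oint R\,dz$ is analytic.

The derivative of a projector is off-diagonal. So, with $B=H'[v]$ and $B'=H'[v']$,
\begin{equation}\label{eq:contour}
\Tr(P'[v']B)=\frac1{2\pi i}\oint\Tr\big(PBP^\perp R\,B'PR+PB'P^\perp R\,BPR\big)\,dz .
\end{equation}
We claim that
\begin{equation}\label{eq:off}
\|\Lambda^{-1}P^\perp BP\|_{\gS^2}+\|PBP^\perp\Lambda^{-1}\|_{\gS^2}\lesssim\|v\| .
\end{equation}
By taking adjoints, it is enough to bound the first term. If $v=(u',0)$, then $B$ has the divergence form \eqref{eq:H}, with coefficients of $L^2$ norm $O(\|u'\|)$. So \eqref{eq:HS} applies. If $v=(0,\psi)$, then \eqref{eq:HS} gives the bound $\|\psi\|_2$. We also have
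\[
P^\perp\psi P=[\psi,P]P=\frac1{2\pi i}\oint R\,[\psi,H]\,PR\,dz .
\]
The commutator $[\psi,H]$ is a sum of terms $\partial_ig$, $g\partial_i$ and $g$, with $|g|\lesssim|\nabla\psi|$. Hence $\|P^\perp\psi P\|_{\gS^2}\lesssim\|\nabla\psi\|_2$. This proves \eqref{eq:off} and the bound on $[\psi,P]$.

The operator $H''[v,v']$ has the form \eqref{eq:H}, with coefficients of $L^1$ norm $O(\|v\|\|v'\|)$. Its trace against $P$ is controlled by Step~1. We have proved the first bound in \eqref{eq:hess} for $|w|\le2\delta_0$. The second follows from Cauchy's estimate for $t\mapsto\cH(tw)$.

For the continuity statement we may assume that $v$ and $v'$ are smooth and compactly supported. The resolvents converge strongly. By the uniform H\"older bounds of Step~1, the localized factors in \eqref{eq:contour} converge in $\gS^2$. Finally, a small constant added to $\ph$ only shifts the contour.

\step{Step 3. The Lipschitz bound.}
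Let $L<\infty$, and let $w$ be real and bounded. Write $\ph=\ph_1+\ph_2$, where $\ph_1$ is the truncation of $\ph$ at a height $h\le\delta_0/2$. Then
\[
\|\nabla\ph_1\|_2\le\|\nabla\ph\|_2,\qquad\|\ph_2\|_1\le h^{-5}\|\ph\|_6^6,\qquad\|\ph_2\|_2^2\le h^{-4}\|\ph\|_6^6 .
\]
Let $w_1=(u,\ph_1)$, $H_1=H(w_1)$ and $P_1=P(w_1)$. Let $\gamma$ be as in Lemma~\ref{lem:large}\,(4), and set $Q=\gamma-P_1$. Denote by $Q^{\pm\pm}$ its diagonal blocks with respect to $P_1$, and let
\[
\kappa:=\Tr H_1Q=\Tr|H_1|(Q^{++}-Q^{--})\ge0 .
\]
Since $\gamma$ minimizes $\Tr H(w)\gamma$,
\[
-\Tr H(w)_-+\Tr(H_1)_-=\kappa+\int\ph_2\,\rho_\gamma\le\int\ph_2\,\rho_{P_1}.
\]
Both densities are bounded by Step~1. Therefore
\begin{equation}\label{eq:kappa}
\kappa+|\cT_L(w)-\cT_L(w_1)|\lesssim\|\ph_2\|_1 .
\end{equation}
We have $Q^2\le Q^{++}-Q^{--}$, and $|H_1|$ is comparable to $\Lambda^2$. So
\[
\|\Lambda Q^{\pm\pm}\Lambda\|_{\gS^1}+\|\Lambda Q\|_{\gS^2}^2\lesssim\kappa .
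\]
In particular $\Tr\gamma-ZL^3=\Tr Q$ is bounded.

Along a segment in the direction $v$, the eigenvalues of $H$ are analytic. The derivative of $\cT_L$ is thus, almost everywhere,
\[
\Tr\big(\gamma H'(w)[v]\big)-\Tr\big(P(0)H'(0)[v]\big)=\int_0^1\cH(tw_1)[w_1,v]\,dt+\Tr\big(QH'(w)[v]\big).
\]
The first term is bounded by \eqref{eq:hess}. In the second, we use $\|\Lambda^{-1}H'[v]\Lambda^{-1}\|\lesssim\|v\|$ for the diagonal blocks of $Q$, and \eqref{eq:off} for the other two. This gives the bound $C(\kappa+\kappa^{1/2})\|v\|$. So $\cT_L$ is uniformly Lipschitz on bounded sets. The same is true of $\cW$, by its explicit form and $[u']\le\|u'\|$.

\step{Step 4. Locality.}
We identify $\T_L$ with a supercell centred at the origin. In the situation of Lemma~\ref{lem:large}\,(3), $H(w'_j+w_j)$ converges to $H(w)$ on the core $C_c^\infty$, hence in the strong resolvent sense. Every weak limit point of the operators $\gamma_j$ therefore lies between $\one(H(w)<0)$ and $\one(H(w)\le0)$. By Step~1, the kernels and their first derivatives in each variable converge locally uniformly along a subsequence. This proves (4).

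Now let $w,v\in\cD$, and let $H_t=H(w+tv)$ on $\R^3$. The point $0$ is not in the essential spectrum of $H_t$. By analytic perturbation theory, the compression of $\partial_tH_t$ to $\ker H_t$ vanishes for all but finitely many $t\in[0,1]$. For the other values of $t$, the limit of the local trace $\Tr(\gamma_jH'[v])$ does not depend on the subsequence. For $L_j<\infty$, dominated convergence gives
\begin{multline*}
\lim_{j\to\infty}\big(\cT_{L_j}(w_j+w+v)-\cT_{L_j}(w_j+w)\big)\\
=\int_0^1\Big(\Tr\big(\one(H_t<0)\,\partial_tH_t\big)-\Tr\big(\gamma_\per H'(0)[v]\big)\Big)dt .
\end{multline*}
The right side does not depend on the sequence $w_j$. Taking $w_j=0$ defines $\cT$ on $\cD$, and shows that its Hessian is $\cH$ where the gap is open. This proves (1).

Comparing a general $w_j$ with $w_j=0$ proves (3) for $\cT$, when $w'_j=w\in\cD$. For $\cW$ it follows from the strong local convergence of $w_j$. The general case follows from the Lipschitz bound. If $L_j=\infty$, we first approximate $w_j$ by an element of $\cD$ and then choose a finite but very large $L_j$.

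\step{Step 5. Expansion at the origin.}
The Taylor remainder of $\cW$ is $O([u]\,\|w\|^2)$. Together with \eqref{eq:hess}, this gives the second statement of Lemma~\ref{lem:large}\,(2). For the first one we use \eqref{eq:kappa}, which passes to the limit $L\to\infty$, and the $L^2$ version of \eqref{eq:hess}. For $\|w\|\le1$ they give
\[
\big|\cT(w)-\tfrac12\cH(0)[w,w]\big|\lesssim(h+\|u\|)\|w\|^2+\|\ph_2\|_1+\|w\|\,\|\ph_2\|_2\lesssim h\|w\|^2+C_h\|w\|^3 .
\]
Since $h$ is arbitrary, the proof is complete.\qed

\end{document}
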